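\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\dual{{}^{\#}\!}

\title{The Position of the Maximum and Persistence\\ for Markov Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M_n,S_n)_{n\ge0}$ be a Markov random walk with positive recurrent driving chain on a countable set, and let $L_n$ be the position of the maximum of $S_0,\dots,S_n$. Alsmeyer and Buckmann proved that Spitzer's condition characterizes the arcsine law for the number of positive terms, and left open whether $L_n$ obeys such a law. We give a complete answer, without assumptions on moments, mixing rates or domains of attraction. The ratio $L_n/n$ converges to the generalized arcsine law with parameter $\rho\in[0,1]$ iff Spitzer's condition holds and
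$$\P(\Delta>r)=o(h(r))\quad\text{as }r\to\infty.$$
Here $\Delta$ is the amount by which the walk exceeds both of its endpoints during a cycle of the driving chain, and $h$ is Pruitt's function of the cycle sum. Thus the arcsine law for the maximum implies the one for positive terms. The converse fails even for increments $\pm1$. For $0<\rho<1$, the same two conditions are equivalent to the regular variation, with indices $-\rho$ and $\rho-1$, of the persistence probabilities of the walk and its dual. We also give a necessary and sufficient integral test for the persistence probability to be asymptotically proportional to that of the embedded ordinary random walk.
\end{abstract}

\section{Introduction}

For an ordinary random walk, Spitzer's condition governs three limit theorems: the arcsine law for the number of positive terms \cite{Spitzer}, the arcsine law for the position of the maximum, which has the same distribution \cite{Andersen}, and the regular variation of the probability of staying below a level \cite{Rogozin}. This article determines exactly when the last two remain true for increments modulated by a Markov chain.

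Let $(M_n)_{n\ge0}$ be an irreducible, positive recurrent chain on a countable set $\cS$, with transition probabilities $p_{ij}$ and stationary law $\pi$. Given the chain, let $X_1,X_2,\dots$ be independent, $X_n$ having a law $K_{M_{n-1}M_n}$. Put $S_0=0$ and $S_n=X_1+\dots+X_n$. Then $(M_n,S_n)_{n\ge0}$ is a \emph{Markov random walk (MRW)}. It is \emph{nontrivial} unless $X_n=g(M_n)-g(M_{n-1})$ a.s.\ for some function $g$. Its \emph{dual} $(\dual M_n,\dual S_n)_{n\ge0}$ has transition probabilities $\pi_jp_{ji}/\pi_i$ and increment laws $K_{ji}$. Fix $i\in\cS$, let $\P_i=\P(\cdot\,|M_0=i)$, and let $0=\tau_0<\tau=\tau_1<\tau_2<\dots$ be the visits to $i$. Under $\P_i$, the sums $W_n:=S_{\tau_n}$ form an ordinary random walk, the \emph{embedded walk}.

For $0<\rho<1$, let $AS(\rho)$ be the law on $(0,1)$ with density proportional to $x^{\rho-1}(1-x)^{-\rho}$. Let $AS(0)$ and $AS(1)$ be the point masses at $0$ and $1$. Alsmeyer and Buckmann \cite[Theorem 1.1]{AB} showed for any nontrivial MRW that the \emph{Spitzer condition}
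\begin{equation}\label{Sp}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\P_i(S_k>0)=\rho
\end{equation}
does not depend on $i$, is equivalent to the same condition for $(W_n)$, and holds iff $n^{-1}\sum_{k\le n}\mathbf 1_{\{S_k>0\}}\xrightarrow{d}AS(\rho)$. They left open \cite[Remark 1.8]{AB} whether there are arcsine laws for
$$L_n:=\min\Big\{k\le n:S_k=\max_{0\le l\le n}S_l\Big\},\qquad L_n':=\max\Big\{k\le n:S_k=\min_{0\le l\le n}S_l\Big\}.$$

The answer depends on the following characteristics of one cycle:
$$\xi:=S_\tau,\qquad H:=\max_{0\le k\le\tau}S_k,\qquad \Delta:=H-\xi^+ .$$
We call $\Delta$ the \emph{spike} of the cycle. It is the part of the maximum that the embedded walk does not see. It has to be compared with Pruitt's function
$$h(r):=\E_i\Big(\frac{\xi^2}{r^2}\wedge1\Big)+\frac1r\,\big|\E_i[\xi;|\xi|\le r]\big|,\qquad r>0.$$

\begin{Theorem}[Arcsine law for the maximum]\label{main}
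Let $(M_n,S_n)_{n\ge0}$ be a nontrivial MRW with positive recurrent driving chain, $i\in\cS$ and $\rho\in[0,1]$. Consider the following assertions.
\begin{itemize}
\item[(a)] $L_n/n\xrightarrow{d}AS(\rho)$ under $\P_i$.
\item[(b)] The Spitzer condition \eqref{Sp} holds, and
\begin{equation}\label{S}
\lim_{r\to\infty}\frac{\P_i(\Delta>r)}{h(r)}=0.
\end{equation}
\item[(c)] For some $x\ge0$, the sequences
$$\P_i\Big(\max_{0\le k\le n}S_k\le x\Big)\quad\text{and}\quad\P_i\Big(\min_{0\le k\le n}\dual S_k\ge-x\Big)$$
are regularly varying with indices $-\rho$ and $\rho-1$, respectively.
\end{itemize}
Then (a) and (b) are equivalent. If $0<\rho<1$, they are also equivalent to (c), which then holds for all sufficiently large $x$. The validity of these equivalent assertions does not depend on $i$.
\end{Theorem}

Our second result compares the persistence probability with that of the embedded walk. Let $V$ and $\wh V$ denote the renewal functions, and also the renewal measures, of the strictly ascending ladder heights of $(W_n)$ and $(-W_n)$. They include a unit mass at $0$ and vanish on $(-\infty,0)$.

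\begin{Theorem}[Exact persistence asymptotics]\label{exact}
Let $(M_n,S_n)_{n\ge0}$ be a nontrivial MRW with positive recurrent driving chain that satisfies \eqref{Sp} with $0<\rho<1$. Then
$$U(x):=\pi_i^{\rho}\lim_{n\to\infty}\frac{\P_i(\max_{k\le n}S_k\le x)}{\P_i(\max_{k\le n}W_k\le0)}$$
exists for every $x\ge0$, and $U\le V$. Put
$$J:=\E_i\int_{[\xi^+,H)}V(y-\xi)\,\wh V(dy).$$
If $J=\infty$, then $U\equiv0$. If $J<\infty$, then $\liminf_{x\to\infty}U(x)/V(x)>0$.
\end{Theorem}

\begin{Rem}\label{ends}
Neither (a) nor (c) contains any information on the tails of the increments or on $\P_i(S_n>0)$. The main point of Theorem \ref{main} is that each of them nevertheless forces both parts of (b). In particular, the arcsine law for the maximum implies the one for positive terms. The proof gives more. Suppose that $L_n/n$ has a limit law with continuous distribution function $G$, and that, for some $0<\rho<1$, both $u^{-\rho}G(u)$ and $u^{\rho-1}(1-G(1-u))$ have positive finite limits as $u\downarrow0$. Then this law is $AS(\rho)$.
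\end{Rem}

\begin{Rem}\label{minimum}
The criterion is unchanged if $L_n$ is replaced with the last position of the maximum (see the end of Section 4). Applied to $(-S_n)$, this shows that $L_n'/n\xrightarrow{d}AS(1-\rho)$ iff \eqref{Sp} holds and \eqref{S} is satisfied by the downward spike $\xi\wedge0-\min_{k\le\tau}S_k$.
\end{Rem}

\begin{Rem}
Condition \eqref{S} may fail for increments $\pm1$. Let $(\alpha_m)_{m\ge1}$ be a probability distribution with finite mean. From state $0$, the chain returns at once with probability $1/2$, the increment being $\pm1$ with equal probabilities. With probability $\alpha_m/2$, it runs through a separate loop of length $2m$, along which $m$ increments $+1$ are followed by $m$ increments $-1$. Here $\xi$ is bounded and symmetric, and there are no downward spikes. So the number of positive terms and $L_n'$ obey the classical arcsine law. However, $L_n$ does so iff $r^2\sum_{m>r}\alpha_m\to0$.

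If $\alpha_m\sim cm^{-5/2}$, the two largest of $n$ spikes differ by an amount of order $n^{2/3}$, whereas the embedded walk is of order $n^{1/2}$. With probability tending to one, the maximum then lies in the cycle with the largest spike, and $L_n/n$ is asymptotically uniform. We do not attempt to classify the limit laws that occur when \eqref{S} fails.
\end{Rem}

\begin{Rem}
The closest earlier results concern persistence. Presman \cite{Presman} treated finite chains by factorization, under an absolute continuity assumption. Grama, Lauvergnat and Le Page \cite{GLL} obtained asymptotics of order $n^{-1/2}$ on general state spaces, assuming a spectral gap and moments of order greater than two. Berger, B\'ethencourt and Tardif \cite{BBT} proved that Spitzer's condition is equivalent to regularly varying persistence probabilities for additive functionals of positive recurrent one-dimensional Markov processes. Their functionals are monotone along each excursion, which corresponds to $\Delta=0$.

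At the ends of cycles, the running maximum of a MRW is the maximum of a perturbed random walk; see \cite{AG,Iksanov} for this model. We weight paths by the harmonic function $V$ of \cite{BD}. The use of this weighting to control perturbations under Spitzer's condition is due to Afanasyev, Geiger, Kersting and Vatutin \cite{AGKV}, in the context of branching processes.
\end{Rem}

In the following two cases the criteria take a particularly simple form.

\begin{Cor}\label{finvar}
Let $\E_i\xi=0$ and $0<\E_i\xi^2<\infty$. Then $L_n/n\xrightarrow{d}AS(1/2)$ iff $r^2\,\P_i(H>r)\to0$. Moreover, $n^{1/2}\,\P_i(\max_{k\le n}S_k\le x)$ converges for every $x\ge0$, and the limit is positive for large $x$ iff $\E_iH^2<\infty$.
\end{Cor}

\begin{Cor}\label{finite}
Every nontrivial MRW with finite $\cS$ satisfies \eqref{S}. If it also satisfies \eqref{Sp} with $0<\rho<1$, then $J<\infty$.
\end{Cor}

Section 2 collects the tools. Sections 3 and 4 prove the sufficiency and the necessity of (b) in Theorem \ref{main}. The key step is Proposition \ref{rigid}. Its idea is that persistence exponents $\rho$ and $1-\rho$ already use up all that the Wiener--Hopf factorization allows, while a spike of macroscopic size causes a further loss in at least one of the two directions of time. Theorem \ref{exact} and the corollaries are proved in Section 5.

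\section{Auxiliary lemmata}

We write $\P,\E$ for $\P_i,\E_i$ and put $\mu:=\E\tau=1/\pi_i$. Constants $c,C\in(0,\infty)$ may change from line to line. The variables $(\tau_k-\tau_{k-1},\xi_k,H_k,\Delta_k)$ of the successive cycles are i.i.d., and nontriviality means that $\P(\xi=0)<1$, see \cite{ABfl}. Put
$$R_n:=\max_{0\le k\le\tau_n}S_k,\qquad R_n^0:=\max_{0\le k\le n}W_k,\qquad W_n^*:=\max_{0\le k\le n}|W_k|.$$
The highest value in cycle $k$ is $W_{k-1}+H_k=(W_{k-1}\vee W_k)+\Delta_k$. Hence
\begin{equation}\label{RR}
R_n^0\le R_n\le R_n^0+\max_{k\le n}\Delta_k .
\end{equation}

A hat marks quantities belonging to an independent copy of $(\dual M_n,-\dual S_n)_{n\ge0}$. By time reversal, the cycle variables of this MRW are distributed as $(\tau,-\xi,H-\xi,\Delta)$. Thus the spike and the function $h$ are the same as before, and every statement below has a hatted counterpart. Reversing the order of the first $k$ cycles gives $R_k-W_k\stackrel{d}{=}\wh R_k$, so that
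\begin{equation}\label{split}
\P(R_k=R_{k+l})=\P(R_l\le\wh R_k).
\end{equation}

The first lemma allows us to measure time in cycles.

\begin{Lemma}\label{time}
(i) Let $G$ be the distribution function of a law on $[0,1]$ without atoms in $(0,1)$. Then $L_n/n$ converges in distribution to this law iff
\begin{equation}\label{Pi}
\Pi_n(u,v):=\P\big(R_{\lfloor vn\rfloor}\le\wh R_{\lfloor un\rfloor}\big)\to G\Big(\frac u{u+v}\Big)\quad\text{for all }u,v>0.
\end{equation}
(ii) Let $x,\theta\ge0$, and let $w$ be regularly varying with index $-\rho\in(-1,0)$. Then $\P(R_n\le x)/w(n)\to\theta$ iff $\P(\max_{k\le n}S_k\le x)/w(n)\to\mu^\rho\theta$.
\end{Lemma}

\begin{proof}
(i) The event $\{L_m\le l\}$ increases with $l$ and decreases with $m$. By \eqref{split}, $\Pi_n(u,v)$ is its probability at the random times $l=\tau_{\lfloor un\rfloor}$ and $m=\tau_{\lfloor un\rfloor+\lfloor vn\rfloor}$. Since $\tau_n/n\to\mu$ a.s., such a probability lies, up to $o(1)$, between two probabilities with deterministic times whose ratios are arbitrarily close to $u/(u+v)$. The same is true with the roles of random and deterministic times exchanged. Now use the continuity of $G$.

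(ii) Put $\nu:=\inf\{n:R_n>x\}$ and $\sigma:=\inf\{n:S_n>x\}$. Since $\nu\le\sigma$, either hypothesis implies $I_n:=\E(\nu\wedge n)=O(nw(n))$. Let $Q_n:=\tau_{\nu\wedge n}-\mu(\nu\wedge n)$. Truncating the cycle lengths at $t$ and applying Wald's identities, we get
$$\E|Q_n|\le t\,I_n^{1/2}+2\,\E[\tau;\tau>t]\,I_n .$$
As $nw(n)\to\infty$, it follows that $\P(|Q_n|>\eps n)=o(w(n))$ for every $\eps>0$. We have $\sigma\le\mu n+|Q_n|$ on $\{\nu\le n\}$ and $\sigma>\mu n-|Q_n|$ on $\{\nu>n\}$. Therefore
$$\P(\sigma>(\mu+\eps)n)-o(w(n))\le\P(\nu>n)\le\P(\sigma>(\mu-\eps)n)+o(w(n)),$$
which gives the assertion.
\end{proof}

We turn to the embedded walk. For real $s\ge1$, let $\kappa_s$ be independent of everything else, with $\P(\kappa_s\ge j)=(1-1/s)^j$ for $j\ge0$. Define
$$f(s):=\frac1{\P(R^0_{\kappa_s}=0)},\qquad T(r):=V(r)\wh V(r).$$
We use the following classical facts, see \cite[Chapters XII and XVIII]{Feller}. Let $z=1-1/s$, and let $\varsigma_j$ be the strictly ascending ladder epochs of $(W_n)$. Then $1/f(s)=1-\E z^{\varsigma_1}$ and
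\begin{align}
f(s)\,\P(R^0_{\kappa_s}\in dy)&=V_s(dy):=\sum_{j\ge0}\E\big[z^{\varsigma_j};\varsigma_j<\infty,W_{\varsigma_j}\in dy\big],\label{Vs}\\
\frac{f(s)\wh f(s)}{s}&=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\,\P(W_n=0)\Big)\ \downarrow\ c_0>0\quad(s\to\infty).\label{WH}
\end{align}
In particular, $f(1)=1$, $f$ is nondecreasing and $f(s)/s$ is nonincreasing. The function $V$ is subadditive on $[0,\infty)$, and $V([y,y+r])\le V(r)$ for all $y$. Hence $T(2r)\le4T(r)$.

For $0<\rho<1$, Rogozin's theorem \cite{Rogozin}, \cite[Theorem 8.9.12]{BGT} states that $(W_n)$ satisfies Spitzer's condition iff $\P(R_n^0=0)$ is regularly varying with index $-\rho$. By Karamata's Tauberian theorem and the result of \cite{AB} quoted above,
\begin{equation}\label{Rog}
\eqref{Sp}\text{ holds}\quad\Longleftrightarrow\quad f\text{ is regularly varying with index }\rho .
\end{equation}
We also need Pruitt's inequalities \cite{Pruitt}: for all $n\ge1$ and $r>0$,
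\begin{equation}\label{Pr}
\P(W_n^*\ge r)\le Cnh(r),\qquad\P(W_n^*\le r)\le\frac{C}{nh(r)} .
\end{equation}

The next lemma holds for every nondegenerate random walk. Estimates of this kind are known (see \cite{GLM} for an analogue of (iii) for L\'evy processes), but the proof is short.

\begin{Lemma}\label{RW}
(i) For $y\ge0$ and $u:=V(y)/f(s)$,
$$u-u^2\le\P(R^0_{\kappa_s}\le y)\le u,\qquad\P(R_n^0\le y)\le\frac{2V(y)}{f(n)} .$$
Moreover, $\P(y\le R^0_{\kappa_s}\le y+r)\le V(r)/f(s)$ for all real $y$ and $r\ge0$.

(ii) $\P(W^*_\eta>r)\le32\,\E\eta/T(r)$ for all $r>0$ and all stopping times $\eta$ of the sequence of cycles.

(iii) $T(r)\asymp1/h(r)$ as $r\to\infty$, and $V(r)\asymp f(T(r))$ uniformly in $r\ge0$.
\end{Lemma}

\begin{proof}
(i) The upper bounds follow from \eqref{Vs} and $\P(\kappa_n\le n)\ge1/2$. For the lower bound, use $1-z^{\varsigma_j}\le\sum_{l\le j}(1-z^{\varsigma_l-\varsigma_{l-1}})$. In the $l$-th term, omit the $l$-th ladder height from the condition $W_{\varsigma_j}\le y$. This gives
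$$V(y)-V_s([0,y])\le\frac1{f(s)}\sum_{j\ge1}j\,\P(\varsigma_{j-1}<\infty,W_{\varsigma_{j-1}}\le y)\le\frac{V(y)^2}{f(s)} .$$

(ii) Let $\chi$ be the first ladder height, equal to $\infty$ if there is none. Wald's identity gives $V(r)\,\E(\chi\wedge r)\le2r$, as in \cite{Erickson}. So $|1-\E[e^{\mathrm i\theta\chi};\chi<\infty]|\le4/V(r)$ for $|\theta|\le2/r$. The Wiener--Hopf factorization
$$1-\E e^{\mathrm i\theta\xi}=c_0\big(1-\E[e^{\mathrm i\theta\chi};\chi<\infty]\big)\big(1-\E[e^{-\mathrm i\theta\wh\chi};\wh\chi<\infty]\big)$$
then shows that $|1-\E e^{\mathrm i\theta\xi}|\le16/T(r)$ for such $\theta$. If $\E\eta<\infty$, telescoping yields $|1-\E e^{\mathrm i\theta W_\eta}|\le\E\eta\,|1-\E e^{\mathrm i\theta\xi}|$. The truncation inequality for characteristic functions gives $\P(|W_\eta|>r)\le32\,\E\eta/T(r)$. Apply this to the minimum of $\eta$ and the exit time from $[-r,r]$.

(iii) Note that $h(r)\to0$. For large $r$, put $s:=1/(2Ch(r))$ with $C$ from \eqref{Pr}. Then $\P(W^*_{\kappa_s}<r)\ge1/2$, so that $V(r)\ge f(s)/2$ and $\wh V(r)\ge\wh f(s)/2$ by (i). Hence $T(r)\ge c/h(r)$ by \eqref{WH}. Conversely, (ii) with $\eta=\lfloor T(r)/64\rfloor$ and the second inequality in \eqref{Pr} give $T(r)h(r)\le C$. Thus $s\asymp T(r)$, and therefore $V\ge cf(T)$ and $\wh V\ge c\wh f(T)$. Since $V\wh V=T\le Cf(T)\wh f(T)$, the reverse bounds follow. For bounded $r$ the claim is trivial.
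\end{proof}

Condition \eqref{S} is therefore equivalent to
\begin{equation}\label{ST}
T(r)\,\P(\Delta>r)\to0\quad(r\to\infty).
\end{equation}
Put $q(s):=\inf\{r\ge0:T(r)>s\}$. Right-continuity and $T(2r)\le4T(r)$ give $s\le T(q(s))\le4s$ for $s>1$. We say that variables $Z_k\ge0$ are \emph{of order $k$} if $\P(Z_k>r)\le Ck/T(r)$ for all $r>0$ and $k\ge1$. This property is preserved under sums, it holds for $W_k^*$, and it implies
\begin{equation}\label{order}
\P(T(Z_k)>s)\le\P(Z_k>q(s)/2)\le Ck/s\qquad(s>1).
\end{equation}

For the rest of this section we assume that, for some $\beta<1$,
\begin{equation}\label{W}
\frac{f(s)}{f(t)}\vee\frac{\wh f(s)}{\wh f(t)}\le C\Big(\frac st\Big)^{\beta}\qquad(s\ge t\ge1).
\end{equation}
By \eqref{Rog} and \eqref{WH}, this is true if \eqref{Sp} holds with $0<\rho<1$. By \eqref{WH}, it implies that both ratios are at least $c(s/t)^{1-\beta}$. In particular $\beta\ge1/2$ and $(W_n)$ oscillates. Hence $V$ is unbounded and harmonic \cite{BD}:
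$$\E V(y-\xi)=V(y)\qquad(y\ge0).$$
Fix $p\in(1,1/\beta)$ and put $\delta:=(1-\beta)(p-1)/2$. Lemma \ref{RW}(iii) and \eqref{W} give
\begin{equation}\label{Vf}
V(r)\le Cf(k)\big(1\vee T(r)/k\big)^\beta .
\end{equation}
Together with \eqref{order}, this shows that
\begin{equation}\label{mom}
\E V(Z_k)^p\le Cf(k)^p\quad\text{if the $Z_k$ are of order }k .
\end{equation}

The influence of the spikes at time $s$ is measured by
$$\omega(s):=\inf\big\{s\,\P(\Delta>r)+(T(r)/s)^{1-\beta}:\ r\ge0,\ T(r)\le s\big\}.$$
Choosing $r=q(\eps s)$, we see that \eqref{ST} implies $\omega(s)\to0$. By \eqref{RR},
$$\P(R_{\kappa_s}\le y)\ge\P(R^0_{\kappa_s}\le y-r)-s\,\P(\Delta>r).$$
Since $V(r)/f(s)\le C(T(r)/s)^{1-\beta}$ for $T(r)\le s$, and since $1<p<2$, Lemma \ref{RW}(i) yields
\begin{equation}\label{low}
\P(R_{\kappa_s}\le y)\ge\frac{V(y)}{f(s)}-\Big(\frac{V(y)}{f(s)}\Big)^p-C\omega(s)\qquad(y\ge0).
\end{equation}

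Now let $Z\ge0$ be a random level, independent of the cycles, with $\E V(Z)<\infty$. Define
\begin{gather*}
Y_n:=Z-W_n,\qquad\nu:=\inf\{n:R_n>Z\},\\
g_n:=\P(\nu>n),\qquad\gamma(s):=\P(\nu>\kappa_s),\qquad a_n:=\E[V(Y_n);\nu>n].
\end{gather*}
If $Z=y$ is constant, we also write $a_n(y)$, which is nondecreasing in $y$. By harmonicity, $V(Y_{n\wedge\nu})$ is a martingale. Thus $a_n=a_0-\E[V(Y_\nu);\nu\le n]$ is nonincreasing in $n$, and
\begin{equation}\label{loss}
a_n-a_{n+1}=\E[\ell(Y_n);\nu>n],\quad\text{where }\ \ell(y):=\E[V(y-\xi);H>y].
\end{equation}
The Markov property and Lemma \ref{RW}(i) give
\begin{equation}\label{ga}
g_{m+n}\le2a_m/f(n)\qquad(m\ge0,\ n\ge1).
\end{equation}

The following comparison of $\gamma$ with $a_m$ is used in all further sections. Its upper bound requires no assumption on the spikes.

\begin{Lemma}\label{transfer}
Assume \eqref{W}. Let $m\ge1$ and $\Lambda>0$ be such that
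$$\E V(Z)^p\le\Lambda f(m)^{p-1}\quad\text{and}\quad g_j\le\frac{\Lambda}{f(j)}\Big(\frac mj\Big)^\delta\quad\text{for }1\le j\le m.$$
Then, with $C$ independent of $Z$, $m$, $\Lambda$ and $s\ge m$,
\begin{gather}
b_m:=\E[V(Y_m)^p;\nu>m]\le C\Lambda f(m)^{p-1},\label{bm}\\
-C\Lambda\Big(\Big(\frac ms\Big)^\delta+\frac sm\,\omega(s)\Big)\le f(s)\gamma(s)-a_m\le C\Lambda\Big(\frac ms\Big)^\delta .\label{tr}
\end{gather}
\end{Lemma}

\begin{proof}
Note that $\Lambda f(m)^{p-1}\ge1$, because $V\ge1$ on $[0,\infty)$. Split $W_m$ into its increments between the times $0,1,2,4,\dots,m$. The increment that starts at time $2^j$ is independent of $\{\nu>2^j\}$ and has at most $2^j$ terms. Subadditivity of $V$, Minkowski's inequality and \eqref{mom} give
\begin{align*}
b_m^{1/p}&\le\|V(Z)\|_p+C+C\sum_{2^j<m}g_{2^j}^{1/p}f(2^j)\\
&\le C\big(\Lambda f(m)^{p-1}\big)^{1/p}\Big(1+\sum_{2^j<m}(2^j/m)^{\delta/p}\Big),
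\end{align*}
where we used $f(2^j)^{p-1}\le Cf(m)^{p-1}(2^j/m)^{2\delta}$. This proves \eqref{bm}. H\"older's inequality then yields $a_m\le b_m^{1/p}g_m^{1-1/p}\le C\Lambda$.

By the Markov property at time $m$ and the lack of memory of $\kappa_s$,
$$\gamma(s)=\sum_{j<m}\P(\kappa_s=j)\,g_j+\Big(1-\frac1s\Big)^m\int\P(R_{\kappa_s}\le y)\,\P(Y_m\in dy,\nu>m).$$
The integral is at most $a_m/f(s)$ by Lemma \ref{RW}(i). As $\beta+\delta<1$ and $g_0=1\le\Lambda f(m)^{p-1}\le C\Lambda m/f(m)$, we have $\sum_{j<m}g_j\le C\Lambda m/f(m)$. Hence the first sum, multiplied by $f(s)$, is at most $C\Lambda(m/s)^{1-\beta}$. This gives the upper bound in \eqref{tr}. On the other hand, \eqref{low} gives
$$f(s)\gamma(s)\ge\Big(1-\frac ms\Big)\Big(a_m-\frac{b_m}{f(s)^{p-1}}-C\omega(s)f(s)g_m\Big).$$
The lower bound follows from \eqref{bm}, $a_m\le C\Lambda$ and $f(s)g_m\le\Lambda s/m$.
\end{proof}

\section{Sufficiency of (b) in Theorem \ref{main}}

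The implication from (b) to (a) is contained in the next lemma.

\begin{Lemma}\label{ba}
Assume \eqref{S} and let $\rho\in[0,1]$. Then $L_n/n\xrightarrow{d}AS(\rho)$ iff \eqref{Sp} holds.
\end{Lemma}

\begin{proof}
By \eqref{ST}, there are $r_n$ with $T(r_n)=o(n)$ and $n\P(\Delta>r_n)\to0$. Define $\Pi_n^0$ as in \eqref{Pi}, with $R^0$ in place of $R$. By \eqref{RR},
$$|\Pi_n(u,v)-\Pi_n^0(u,v)|\le(u+v)\,n\P(\Delta>r_n)+\P\big(|R^0_{\lfloor vn\rfloor}-\wh R^0_{\lfloor un\rfloor}|\le r_n\big).$$
Let $\kappa_n'$ be an independent copy of $\kappa_n$. Conditioning on either variable and using Lemma \ref{RW}(i) and \eqref{WH}, we find
$$\P\big(|R^0_{\kappa_n}-\wh R^0_{\kappa_n'}|\le r_n\big)\le\frac{V(2r_n)}{f(n)}\wedge\frac{\wh V(2r_n)}{\wh f(n)}\le\Big(\frac{4T(r_n)}{c_0n}\Big)^{1/2}\to0 .$$
For fixed $t$ and large $n$, $\P(\kappa_n=j)\ge e^{-2t}/n$ for all $j\le tn$. Consequently, $\Pi_n-\Pi_n^0\to0$ in $L^1$ on bounded subsets of $(0,\infty)^2$. Both functions are monotone in each variable. So if one of them converges pointwise to a continuous function, the other has the same limit.

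By Lemma \ref{time}(i), $L_n/n\xrightarrow{d}AS(\rho)$ iff the same holds for the first position of the maximum of $W_0,\dots,W_n$. That position has the law of the number of positive terms among $W_1,\dots,W_n$ \cite{Andersen}. It therefore obeys the arcsine law iff $(W_n)$ satisfies Spitzer's condition \cite{Spitzer}, which is equivalent to \eqref{Sp}.
\end{proof}

\begin{Lemma}\label{bc}
Assume (b) with $0<\rho<1$, and let $\P(\xi<0,H\le x)>0$. For $Z=x$, the sequence $(a_n)$ is slowly varying, and $g_n\sim a_n/(\Gamma(1-\rho)f(n))$.
\end{Lemma}

\begin{proof}
We first show that there are $\eps_m\to0$ such that, for every constant level $Z$,
\begin{equation}\label{rec}
a_{2m}-a_{4m}=\E[V(Y_\nu);2m<\nu\le4m]\le\eps_ma_m .
\end{equation}
Choose $r=r_m$ with $T(r)=o(m)$ and $u:=m\P(\Delta>r)\to0$. By the definition of $\nu$, we have $\Delta_\nu>Y_{\nu-1}\wedge Y_\nu$.

If $2m<\nu\le4m$ and $\Delta_\nu\le r$, then $\eta:=\inf\{j\ge2m:Y_j\le r\}\le\nu$. By optional stopping at $\eta$ and \eqref{ga}, this event contributes at most
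$$V(r)\,g_{2m}\le Ca_m(T(r)/m)^{1-\beta}$$
to the expectation in \eqref{rec}. By subadditivity, the event $\{\Delta_\nu>r\}$ contributes at most
$$2m\big(a_m\P(\Delta>r)+g_{2m}\,\E[V(|\xi|);\Delta>r]\big).$$
Use \eqref{Vf} with $k=m$ and $\P(T(|\xi|)>t)\le C/t$, and distinguish whether or not $T(|\xi|)\le m/u$. This gives $\E[V(|\xi|);\Delta>r]\le Cu^{1-\beta}f(m)/m$. In view of \eqref{ga}, the second contribution is at most $Cu^{1-\beta}a_m$, and \eqref{rec} follows.

Choose $m_0$ with $\eps_m\le1/4$ for $m\ge m_0$. If $a_{2m}\ge a_m/2>0$ for some $m\ge m_0$, then $a_{4m}\ge(1-2\eps_m)a_{2m}\ge a_{2m}/2$. By induction, $a_{2^{j+1}m}/a_{2^jm}\to1$, so the monotone sequence $(a_n)$ is slowly varying.

This applies to $Z=y$ with $y$ large. Indeed, $a_n(y)\ge\E[(V(y)-V(|W_n|))^+;R_n\le y]$, so $a_n(y)/V(y)\to1$ as $y\to\infty$ for each $n$. By the assumption on $x$, the chain $(Y_n)$ can move from $x$ to $[y,\infty)$ in some fixed number $l$ of steps before time $\nu$. Hence $a_{n+l}(x)\ge c\,a_n(y)$. This excludes that $a_{2m}(x)<a_m(x)/2$ for all $m\ge m_0$, which would imply $a_n(x)=O(1/n)$. Thus $a_n=a_n(x)$ is slowly varying too.

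Now \eqref{ga} gives $g_j\le Ca_j/f(j)$. By Potter's bounds, Lemma \ref{transfer} applies for large $m$ with $\Lambda=Ca_m$. Taking $m=\lceil s/B\rceil$ and recalling that $\omega(s)\to0$, we obtain
$$\limsup_{s\to\infty}\big|f(s)\gamma(s)/a_{\lceil s\rceil}-1\big|\le CB^{-\delta}$$
for every $B>1$. So $\gamma(s)\sim a_{\lceil s\rceil}/f(s)$, which is regularly varying with index $-\rho$. Since $s\gamma(s)=\sum_jg_j(1-1/s)^j$ and $(g_j)$ is monotone, Karamata's Tauberian theorem completes the proof.
\end{proof}

All sufficiently large $x$ satisfy the assumption of Lemma \ref{bc} and of its hatted version, in which $1-\rho$ replaces $\rho$. By Lemma \ref{time}(ii), (b) therefore implies (c) for all such $x$.

\section{Necessity of (b) in Theorem \ref{main}}

Put $\psi(r):=T(r)\P(\Delta>r)$ and $\psi^*:=\limsup_{r\to\infty}\psi(r)$. If $\psi^*>0$, there are $r_j\to\infty$ with $\psi(r_j)\to\psi^*$ and $\psi(r_j/2)\le2\psi(r_j)$. This is clear if $\psi^*<\infty$. Otherwise, take $r_j\le j$ with $\psi(r_j)\ge\frac12\sup_{[0,j]}\psi$. For such a sequence,
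\begin{equation}\label{peaks}
\lambda_j:=\P(\Delta>r_j)\to0\quad\text{and}\quad\P(\Delta>r_j/2)\le8\lambda_j .
\end{equation}

\subsection{The case $0<\rho<1$}

Both (a) and (c) will be reduced to the following proposition.

\begin{Prop}\label{rigid}
Let $0<\rho<1$, and let $Z_k,\wh Z_k\ge0$ be of order $k$ and independent of $R$ and $\wh R$, respectively. Suppose that the limits
$$\phi(B):=\lim_{k\to\infty}\P(R_{\kappa_{Bk}}\le Z_k),\qquad\wh\phi(B):=\lim_{k\to\infty}\P(\wh R_{\kappa_{Bk}}\le\wh Z_k)$$
exist for all $B\ge1$, and that $B^\rho\phi(B)$ and $B^{1-\rho}\wh\phi(B)$ have positive finite limits as $B\to\infty$. Then \eqref{Sp} and \eqref{S} hold.
\end{Prop}

\begin{proof}
\emph{Step 1: Validity of \eqref{W}.} For $s\ge k$, Lemma \ref{RW}, the monotonicity of $f(t)/t$ and \eqref{order} give
\begin{align*}
\P(R_{\kappa_s}\le Z_k)\le C\,\frac{\E f(T(Z_k)\wedge s)}{f(s)}&\le C\,\frac{f(k)}{f(s)}\,\E\Big(1\vee\frac{T(Z_k)\wedge s}{k}\Big)\\
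&\le C\,\frac{f(k)}{f(s)}\Big(1+\log\frac sk\Big).
\end{align*}
Hence $\limsup_kf(Bk)/f(k)\le CB^\rho\log B$ for large $B$. The same holds for $\wh f$ with $1-\rho$ in place of $\rho$. Fix $\beta\in(\rho\vee(1-\rho),1)$. For a sufficiently large integer $B$, both ratios are at most $B^\beta$ for all large $k$. Iteration and monotonicity yield \eqref{W}.

\smallskip
\emph{Step 2: A lower bound.} Take $Z=Z_k$. By \eqref{mom} and \eqref{ga}, we have $a_0\le Cf(k)$, and Lemma \ref{transfer} applies with $\Lambda=Cf(k)$ for every $m\ge k$. Suppressing the dependence on $k$, put
$$A_m:=\frac{a_m}{f(k)},\qquad F(s):=\frac{f(s)\gamma(s)}{f(k)},\qquad\Theta_m:=A_m\wh A_m ,$$
where the hatted quantities are built from $\wh Z_k$. All of these are bounded by a constant, and $A_m$ and $\wh A_m$ are nonincreasing in $m$. For $k\le m\le s$, \eqref{tr} reads
\begin{equation}\label{AF}
-C\Big(\Big(\frac ms\Big)^\delta+\frac sm\,\omega(s)\Big)\le F(s)-A_m\le C\Big(\frac ms\Big)^\delta ,
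\end{equation}
and likewise with hats. By \eqref{WH} and the hypothesis,
\begin{equation}\label{Phi}
\lim_{k\to\infty}F(Bk)\wh F(Bk)=\Phi(B):=B\phi(B)\wh\phi(B),\qquad\lim_{B\to\infty}\Phi(B)=:\Phi\in(0,\infty).
\end{equation}
Use the upper bound in \eqref{AF} with $m=Bk$ and $s=B'k$, and let first $k$ and then $B'$ tend to infinity. This gives
\begin{equation}\label{Thlow}
\liminf_{k\to\infty}\Theta_{Bk}\ge\Phi\quad\text{for every integer }B\ge1 .
\end{equation}
In particular, there is $c_1>0$, \emph{independent of $B$}, such that $A_m\wedge\wh A_m\ge c_1$ for $m\le Bk$ and $k\ge k_0(B)$.

\smallskip
\emph{Step 3: The loss caused by spikes.} Let $k\ge k_0(B)$ and $k\le m\le Bk/2$. If $\xi\le0$, then $H=\Delta$ and $V(y-\xi)\ge V(y)$. Therefore
$$\ell(y)\ge V(y)\,\P(\Delta>r,\xi\le0)\qquad(0\le y\le r).$$
For $m\le j<2m$, \eqref{bm} gives
$$\E[V(Y_j);Y_j\le r,\nu>j]\ge a_j-\frac{b_j}{V(r)^{p-1}}\ge f(k)\Big(c_1-C\Big(\frac{f(m)}{V(r)}\Big)^{p-1}\Big).$$
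Take $r=q(Dm)$, so that $V(r)\ge cD^{1-\beta}f(m)$. We can fix $D>1$, independently of $B$, $k$ and $m$, such that the last bracket and its hatted version are at least $c_1/2$. Summing \eqref{loss} over $j$, we get
$$A_m-A_{2m}\ge\tfrac12c_1m\,\P(\Delta>r,\xi\le0),\qquad\wh A_m-\wh A_{2m}\ge\tfrac12c_1m\,\P(\Delta>r,\xi\ge0).$$
Since $\Theta_m-\Theta_{2m}=\wh A_m(A_m-A_{2m})+A_{2m}(\wh A_m-\wh A_{2m})$, it follows that
\begin{equation}\label{d}
d(m):=m\,\P(\Delta>q(Dm))\le2c_1^{-2}\,(\Theta_m-\Theta_{2m}).
\end{equation}

\smallskip
\emph{Step 4: Proof of \eqref{S}.} Let $\eps\in(0,1)$. Choose successively powers of two $B_1\le B_2$ and an integer $N$ such that
\begin{gather*}
B_1^{-\delta}\le\eps,\qquad\sup_{B\ge B_1}|\Phi(B)-\Phi|\le\eps,\\
B_1(4D/B_2)^{1-\beta}\le\eps,\qquad N\ge B_1B_2/\eps .
\end{gather*}
The constants $C$ below do not depend on $\eps$. For large $k$, \eqref{d} telescopes to $\sum_{j<N}d(2^jk)\le C$. So there is $j=j(k)<N$ with $d(2^jk)\le C/N$.

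Put $s:=2^jB_2k$ and $m:=s/B_1\ge k$. The choice $r=q(2^jDk)$ in the definition of $\omega$ shows that
$$\omega(s)\le B_2\,d(2^jk)+(4D/B_2)^{1-\beta}\le C\eps/B_1 .$$
The lower bound in \eqref{AF} now gives $A_m\le F(s)+C\eps$ and $\wh A_m\le\wh F(s)+C\eps$. As $s/k$ takes only finitely many values, \eqref{Phi} implies $\Theta_m\le\Phi+C\eps$ for all large $k$.

Let $n:=2^NB_2k\ge m$. Then $\Theta_n\le\Phi+C\eps$ by monotonicity, whereas $\Theta_{2n}\ge\Phi-\eps$ for large $k$ by \eqref{Thlow}. Hence $d(n)\le C\eps$ by \eqref{d}. This holds for \emph{all} large multiples $n$ of $2^NB_2$, and $d(n')\le2d(n)$ for $n\le n'\le2n$. We conclude that $d(n)\to0$.

For large $r$, let $n$ be the largest integer with $4Dn<T(r)$. Then $q(Dn)<r$, so $\psi(r)\le8D\,d(n)\to0$. This is \eqref{ST}.

\smallskip
\emph{Step 5: Proof of \eqref{Sp}.} We now know that $\omega(s)\to0$. So \eqref{AF} with $m=k$ gives $\limsup_k|F(Bk)-A_k|\le CB^{-\delta}$, where $A_k\ge c_1$ for large $k$. For $t\ge1$ and large $B$, all limit points as $k\to\infty$ of
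$$\frac{f(tBk)}{f(Bk)}=\frac{F(tBk)}{F(Bk)}\cdot\frac{\gamma(Bk)}{\gamma(tBk)}$$
are therefore of the form $(1+O(B^{-\delta}))\,\phi(B)/\phi(tB)$. Since $f(s+O(1))\sim f(s)$, these are also the limit points of $f(ts)/f(s)$ as $s\to\infty$. Letting $B\to\infty$, we obtain $f(ts)/f(s)\to t^\rho$. Now apply \eqref{Rog}.
\end{proof}

\begin{proof}[Proof that (a) implies (b)]
By Lemma \ref{time}(i), \eqref{Pi} holds with the distribution function $G$ of $AS(\rho)$. We use only the properties of $G$ listed in Remark \ref{ends}.

We first show that $\psi^*<\infty$. Suppose not, and take $r_j$ and $\lambda_j$ as in \eqref{peaks}. Fix $u\in(0,1)$ and put $n=n_j:=\lceil\lambda_j^{-1}\log(1/u)\rceil$. Then $n=o(T(r_j))$, so $\P(W_n^*\le r_j/4)\to1$ by Lemma \ref{RW}(ii). On this event, $R_{\lfloor un\rfloor}<R_n$ provided that the first $\lfloor un\rfloor$ spikes are at most $r_j/2$ and one of the first $n$ spikes exceeds $r_j$. Hence
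$$G(u)=\lim_{j\to\infty}\P(R_{\lfloor un\rfloor}=R_n)\le8u\log(1/u)+u .$$
For small $u$, this contradicts $G(u)\sim cu^\rho$.

It follows that $\max_{l\le k}\Delta_l$ is of order $k$. By \eqref{RR}, so are $R_k$ and $\wh R_k$. Take
$$Z_k:=\wh R_k,\qquad\wh Z_k:=(R_k-\eps_k)^+ .$$
The numbers $\eps_k>0$ serve to break ties. They are chosen so small that $\P(R_k-\eps_k<\wh R_j<R_k)\le1/k$ for all $j\le k^2$. For these $j$,
$$\big|\P(\wh R_j\le\wh Z_k)-\big(1-\P(R_k\le\wh R_j)\big)\big|\le1/k+\P(R_k=0).$$
The right-hand side tends to $0$, because $\P(R_k=0)\le\Pi_k(u,1)$ for every $u>0$.

By monotonicity, the convergence in \eqref{Pi} is locally uniform. Moreover, $\kappa_{Bk}/k\xrightarrow{d}B\mathsf e$ with a standard exponential variable $\mathsf e$. So the limits in Proposition \ref{rigid} exist and equal
$$\phi(B)=\E\,G\Big(\frac1{1+B\mathsf e}\Big),\qquad\wh\phi(B)=1-\E\,G\Big(\frac{B\mathsf e}{1+B\mathsf e}\Big).$$
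Since $\E\mathsf e^{-\rho}$ and $\E\mathsf e^{\rho-1}$ are finite, dominated convergence gives the required behavior as $B\to\infty$. Proposition \ref{rigid} yields (b).
\end{proof}

\begin{proof}[Proof that (c) implies (b)]
Take $Z=x$. By Lemma \ref{time}(ii), $g_n=\P(R_n\le x)$ is regularly varying with index $-\rho$. Let $Z_k$ have the conditional law of $x-W_k$ given $\nu>k$. By Lemma \ref{RW}(ii) and Karamata's theorem,
$$\P(|W_k|>r\,|\,\nu>k)\le\frac{32\,\E(\nu\wedge k)}{g_k\,T(r)}\le\frac{Ck}{T(r)},$$
so the $Z_k$ are of order $k$. The Markov property and bounded convergence give
$$\P(R_{\kappa_{Bk}}\le Z_k)=\frac{\E g_{k+\kappa_{Bk}}}{g_k}\to\E(1+B\mathsf e)^{-\rho}.$$
This limit is asymptotic to $\Gamma(1-\rho)B^{-\rho}$ as $B\to\infty$. Define $\wh Z_k$ in the same way from the second sequence in (c), and apply Proposition \ref{rigid}.
\end{proof}

\subsection{The case $\rho\in\{0,1\}$}

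Assume (a). By Lemma \ref{ba}, it suffices to show that $\psi^*=0$. Suppose not, take $r_j$ and $\lambda_j$ as in \eqref{peaks}, and put $m=m_j:=\lceil\theta/\lambda_j\rceil$ for a small $\theta>0$. For $m<l\le2m$, let $E_l$ be the event that $\Delta_l>r_j$, that all other spikes among the first $3m$ are at most $r_j/2$, and that
$$\max_{0\le k<l}|W_k-W_{l-1}|\le r_j/4,\qquad\max_{l\le k\le3m}|W_k-W_l|\le r_j/4 .$$
These events are disjoint. On $E_l$, cycle $l$ reaches strictly higher than each of the other $3m-1$ cycles. Only the first condition involves cycle $l$, so \eqref{peaks} and Lemma \ref{RW}(ii) give
$$\P(E_l)\ge\lambda_j\Big(1-24m\lambda_j-\frac{Cm\lambda_j}{\psi(r_j)}\Big)\ge\frac{\lambda_j}2$$
if $\theta$ is small enough and $j$ is large. By \eqref{split},
$$\Pi_m(2,1)-\Pi_m(1,2)=\P(R_m<R_{2m}=R_{3m})\ge\theta/2 .$$
But the left-hand side tends to $0$ by \eqref{Pi}, since $AS(\rho)$ has no mass in $(0,1)$. This contradiction proves (b).

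\subsection{Completion of the proof}

It remains to show that (a) does not depend on the initial state. Suppose that it holds under $\P_i$. Under $\P_j$, the increments after the first visit $\tau$ to $i$ form a copy of the walk under $\P_i$. Let $\widetilde L_n$ be the first position of the maximum for this copy. Then $L_n\le\tau+\widetilde L_{n-\tau}$ for $n\ge\tau$, which settles the case $\rho=0$. If $\rho>0$, then (b) implies $\sup_nW_n=\infty$ a.s., so that equality holds for all large $n$. Hence (a) holds under $\P_j$, and Theorem \ref{main} is proved.\qed

\medskip
Finally, we justify Remark \ref{minimum}. The last maximum up to time $\tau_{k+l}$ occurs before $\tau_k$ with probability $\P(R_l<\wh R_k)=1-\P(\wh R_k\le R_l)$. By the argument of Lemma \ref{time}(i), its position obeys the law $AS(\rho)$ iff $\wh L_n/n\xrightarrow{d}AS(1-\rho)$. The hatted MRW has the same $\Delta$ and $h$, and $\P(W_n=0)\to0$. So Theorem \ref{main} shows that this is again equivalent to (b).

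\section{Exact asymptotics: Proof of Theorem \ref{exact} and the corollaries}

\begin{proof}[Proof of Theorem \ref{exact}]
Condition \eqref{W} holds, so all of Section 2 applies. Take $Z=x$ and write $V_s(y)=V_s([0,y])$, which increases to $V(y)$ as $s\to\infty$. By \eqref{Vs}, the strong Markov property at $\nu$ and monotone convergence,
\begin{align*}
f(s)\gamma(s)&=V_s(x)-\E\big[(1-1/s)^\nu V_s(Y_\nu);\nu<\infty\big]\\
&\to V(x)-\E[V(Y_\nu);\nu<\infty]=\lim_{n\to\infty}a_n(x)=:U(x).
\end{align*}
It follows that $g_n/\P(R_n^0=0)\to U(x)$. For $U(x)>0$ this is Karamata's Tauberian theorem, and for $U(x)=0$ it follows from $g_n\le2\gamma(n)$. By Lemma \ref{time}(ii), $U$ is the limit in the theorem. It is nondecreasing and bounded by $V$. We set $U=0$ on $(-\infty,0)$. By dominated convergence,
\begin{equation}\label{Uh}
U(y)=\E[U(y-\xi);H\le y]\qquad(y\ge0).
\end{equation}
We have $J=\int\ell\,d\wh V$, and the duality lemma \cite[Chapter XII]{Feller} gives
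\begin{equation}\label{Green}
\sum_{n\ge0}\P(R_n^0=0,-W_n\in dy)=c_0^{-1}\,\wh V(dy).
\end{equation}

\emph{If $J<\infty$, then $U\not\equiv0$.} By \eqref{loss}, $V(y)-U(y)\le\sum_n\E[\ell(y-W_n);R_n^0\le y]$. Hence
$$\E[(V-U)(-W_m);R_m^0=0]\le\sum_{n\ge m}\E[\ell(-W_n);R_n^0=0],$$
which tends to $0$ as $m\to\infty$ by \eqref{Green}. On the other hand, $\E[V(-W_m);R_m^0=0]=1$ by harmonicity. So $U$ does not vanish identically.

\emph{If $U\not\equiv0$, then $U\ge cV$ on some half-line $[y_0,\infty)$.} Let $U(x)>0$. By \eqref{ga}, Lemma \ref{transfer} applies for large $m$ with $Z=x$ and $\Lambda=2V(x)$. Iterating \eqref{Uh} and using \eqref{bm}, we get, for every $r\ge0$,
$$U(x)=\E[U(Y_m);\nu>m]\le U(r)g_m+\frac{b_m}{V(r)^{p-1}}\le C\,\frac{U(r)}{f(m)}+C\Big(\frac{f(m)}{V(r)}\Big)^{p-1}.$$
Fix $\theta>0$ with $C\theta^{p-1}\le U(x)/2$. For large $r$, there is a large $m$ with $\theta V(r)/2\le f(m)\le\theta V(r)$. With this choice we obtain $U(r)\ge cV(r)$.

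\emph{If $U\not\equiv0$, then $J<\infty$.} Put $\ell_U(y):=\E[U(y-\xi);H>y]$. By \eqref{Uh}, $\E U(y-\xi)-U(y)=\ell_U(y)$ for $y\ge0$. Consequently,
$$\sum_{n<m}\E[\ell_U(-W_n);R_n^0=0]=\E[U(-W_m);R_m^0=0]-U(0)\le1,$$
and $\int\ell_U\,d\wh V\le c_0$ by \eqref{Green}. Since $V\le U/c+V(y_0)\mathbf 1_{[0,y_0]}$, we conclude that
$$J\le c_0/c+V(y_0)\,\E\wh V([\xi,\xi+y_0])\le c_0/c+T(y_0)<\infty .\qedhere$$
\end{proof}

The interval $[\xi^+,H)$ has length $\Delta$, and $y-\xi\le\Delta+|\xi|$ on it. Hence
\begin{equation}\label{Jup}
J\le\E T(\Delta)+\E\big[\wh V(\Delta)V(|\xi|)\big].
\end{equation}

\begin{proof}[Proof of Corollary \ref{finvar}]
Here \eqref{Sp} holds with $\rho=1/2$, and $h(r)\asymp r^{-2}$ as $r\to\infty$. Since $\Delta\le H\le\Delta+|\xi|$ and $r^2\P(|\xi|>r)\to0$, the first assertion follows from Theorem \ref{main}.

It is classical \cite[Chapters XII and XVIII]{Feller} that $\P(R_n^0=0)\sim cn^{-1/2}$ and that both ladder heights have finite means. Thus $V(y)\asymp\wh V(y)\asymp1+y$, and \eqref{Jup} shows that $\E\Delta^2<\infty$ implies $J<\infty$. By the renewal theorem, there is $l_0$ such that $\wh V([y,y+l))\ge cl$ for all $y\ge0$ and $l\ge l_0$. Integrating over the upper half of $[\xi^+,H)$ only, we get $J\ge c\,\E[\Delta^2;\Delta\ge2l_0]$. So $J<\infty$ iff $\E H^2<\infty$, and Theorem \ref{exact} applies.
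\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Let $p_{jk}>0$ and let $X$ have the law $K_{jk}$. Some cycle of positive probability uses the transition from $j$ to $k$. Given that cycle, $\xi$ is the sum of a copy of $X$ and an independent variable. For large $r$, this gives $\P(|X|>r)\le C\,\P(|\xi|>r/2)$. By Lemma \ref{RW}(ii), $\P(|X|>r)\le C/T(r)$ for all $r>0$, uniformly over the finitely many transitions.

If $\Delta>r$, the walk first rises and then falls by more than $r$ within the cycle. So two different increments exceed $r/\tau$ in absolute value. Conditional independence and $T(r)\le\tau^2T(r/\tau)$ yield
$$\P(\Delta>r)\le C\,\E\frac{\tau^2}{T(r/\tau)^2}\le\frac{C\,\E\tau^6}{T(r)^2},$$
and $\E\tau^6<\infty$ because $\cS$ is finite. This proves \eqref{ST}, and it shows that $T(\Delta)$ has moments of all orders less than $2$.

If \eqref{Sp} holds with $0<\rho<1$, then Lemma \ref{RW}(iii) and \eqref{Rog} show that $\wh V(\Delta)$ has moments of all orders less than $2/(1-\rho)$, and $V(|\xi|)$ of all orders less than $1/\rho$. Since $(1-\rho)/2+\rho<1$, H\"older's inequality and \eqref{Jup} give $J<\infty$.
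\end{proof}

\end{document}
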